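\documentclass{amsart}

\usepackage{amsmath,amssymb,tikz-cd}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{wrn}[nul]{Warning}

\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\newcommand{\op}{\mathrm{op}}

\title{On relative $K$-theory and the Theorem of the Heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barwick's Theorem of the Heart is deduced from Waldhausen's Additivity Theorem by one application of a truncation functor. No other theorem of algebraic $K$-theory is needed. The same argument attaches a pushout square of $K$-theory spectra to every t-structure, bounded or not.
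\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

This paper gives a short proof (Th.~\ref{thm:heart}) of Barwick's \emph{Theorem of the Heart} \cite[Th.~6.1]{Heart}, which computes the connective algebraic $K$-theory of a stable $\infty$-category with a bounded t-structure in terms of an abelian category. The only fact about $K$-theory that we take for granted is additivity.

The first theorem of this kind is Neeman's \cite{Neeman}, for the $K$-theory of triangulated categories. For Waldhausen $K$-theory, Blumberg and Mandell \cite{BM} treated a case arising from connective ring spectra. Barwick's argument for the general case combines the Cofinality Theorem, the Special Fibration Theorem and the Generic Fibration Theorem of \cite{K1} with a self-duality for the $K$-theory of exact $\infty$-categories. Efimov \cite{Efimov} has since obtained a sharp refinement in negative degrees, using dualizable categories, stable envelopes and iterated Calkin categories; negative degrees are not our concern here. There are also theorems for \emph{heart structures} \cite{SW,HM}, but these generalize weight structures, whose decompositions run in the order opposite to those of a t-structure.

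Our idea is to compare the two rows of the square of inclusions
\[
\begin{tikzcd}
E^{\heartsuit}\ar[r]\ar[d]&E_{\geq0}\ar[d]\\
E_{\leq0}\ar[r]&E.
\end{tikzcd}
\]
The relative $K$-theory of each row is the realization of an explicit simplicial $\infty$-category. In each simplicial degree, $\tau_{\geq0}$ deforms the one for the bottom row onto the one for the top row. So the two rows have the same relative $K$-theory. If the t-structure is bounded, the bottom row is a $K$-theory equivalence, simply because suspension acts as $-1$. The same reason applies to the right column, and the result follows.

\begin{thm*}[Heart]
For any small stable $\infty$-category $E$ with a bounded t-structure, the inclusions induce equivalences
\[
K(E^{\heartsuit})\simeq K(E_{\geq0})\simeq K(E).
\]
\end{thm*}

Most of the ingredients are old. The model for relative $K$-theory and the sign of suspension are due to Waldhausen \cite[Pr.~1.5.5, Pr.~1.6.2]{Wald}; we reprove both from additivity. Staffeldt \cite{Staffeldt} used that model to simplify the proofs of Quillen's fundamental theorems. The passage through $E_{\geq0}$, and the use of a truncation as a homotopy inverse in each degree of the $S$-construction, come from Barwick \cite[\S6]{Heart}, whose argument is the closest to ours. Antieau, Gepner and Heller use a square of similar shape, made of stable subcategories, in their work on $K_{-1}$ \cite[\S2.4, Th.~2.35]{AGH}. What appears to be new is the direct comparison of the two rows (Pr.~\ref{prp:truncate}). It makes the fibration theorems, cofinality and duality all unnecessary.

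We finish with two observations that the proof does not depend on.
\begin{enumerate}
\item[---] The argument in \cite{Heart} invokes a hypothesis of ``enough cofibrations,'' which can fail (Warning~\ref{wrn:enough}). Ours has no such step.
\item[---] Every t-structure, bounded or not, gives a pushout square of $K$-theory spectra (Pr.~\ref{prp:pushout}).
\end{enumerate}

\section{Preliminaries}

All stable $\infty$-categories are small, and none is assumed idempotent complete. For an $\infty$-category $D$, we write $\iota D$ for its maximal subgroupoid and $|D|\simeq\colim_{[m]\in\Delta^{\op}}\Map(\Delta^m,D)$ for its classifying space. A natural transformation induces a homotopy on classifying spaces.

\begin{rec}[{\cite[\S1.2.1]{HA}}]
Let $E$ be a stable $\infty$-category with a t-structure, indexed homologically. The subcategory $E_{\geq0}$ is closed under extensions and cofibers, and $E_{\leq0}$ is closed under extensions and fibers. There is a functorial cofiber sequence
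\[
\tau_{\geq0}X\to X\to\tau_{\leq-1}X
\]
with outer terms in $E_{\geq0}$ and $E_{\leq-1}=\Sigma^{-1}E_{\leq0}\subset E_{\leq0}$, whose first map is an equivalence if $X\in E_{\geq0}$. The heart is $E^{\heartsuit}=E_{\geq0}\cap E_{\leq0}$. Put
\[
E^{-}=\bigcup_{r\geq0}E_{\geq-r}\qquad\text{and}\qquad E^{+}=\bigcup_{r\geq0}E_{\leq r}.
\]
The t-structure is \emph{bounded} if $E^{-}=E=E^{+}$.
\end{rec}

\begin{dfn}
A full subcategory $C$ of a stable $\infty$-category $E$ is \emph{extension-closed} if it contains the zero objects, and contains the middle term of any cofiber sequence whose outer terms it contains. We regard $C$ as a Waldhausen $\infty$-category whose cofibrations are the morphisms with cofiber in $C$.
\end{dfn}

Thus the cofibrations of $E^{\heartsuit}$ are the monomorphisms, and every morphism of $E_{\geq0}$ or $E$ is a cofibration. These are the structures in \cite[Th.~6.1]{Heart}.

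\begin{rec}[{\cite[\S1.3]{Wald}, \cite[\S\S5, 10]{K1}}]\label{rec:S}
Let $S_nE$ be the $\infty$-category of diagrams $(X(i,j))_{0\leq i\leq j\leq n}$ in $E$, indexed by the poset of arrows of $[n]$, such that each $X(i,i)$ is zero and each
\[
X(i,j)\to X(i,k)\to X(j,k)\qquad(i\leq j\leq k)
\]
is a cofiber sequence. It is stable, with fibers and cofibers formed entrywise. For $n\geq1$, restriction to the \emph{top row} $X(0,1)\to\cdots\to X(0,n)$ is an equivalence $S_nE\simeq\Fun(\Delta^{n-1},E)$ \cite[Lm.~1.2.2.4]{HA}, and $S_0E$ is contractible.

For $C\subset E$ extension-closed, $S_nC\subset S_nE$ is the full subcategory of diagrams \emph{all} of whose entries lie in $C$. The $K$-theory space of $C$ is $\Omega|\iota S_{\ast}C|$. Direct sum makes $|\iota S_{\ast}C|$ a connected $E_{\infty}$-space, and we write $K(C)$ for the connective spectrum with
\[
\Omega^{\infty}\Sigma K(C)\simeq|\iota S_{\ast}C|.
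\]
On connective spectra, $\Omega^{\infty}$ detects equivalences and preserves sifted colimits \cite[Pr.~1.4.3.9]{HA}.
\end{rec}

The following theorem is Waldhausen's \cite[Th.~1.4.2, Pr.~1.3.2]{Wald}. For $\infty$-categories, see \cite[\S\S7, 10]{K1} or \cite{FP}.

\begin{thm}[Additivity]\label{thm:add}
Let $C\subset E$ and $C'\subset E'$ be extension-closed. Let $\phi'\to\phi\to\phi''$ be a cofiber sequence of exact functors $E\to E'$, each of which carries $C$ into $C'$. Then $K(\phi)\simeq K(\phi')+K(\phi'')$ as maps $K(C)\to K(C')$.
\end{thm}

\section{Relative $K$-theory}

This section is Waldhausen's relative construction \cite[\S1.5]{Wald}, in the form we need. Fix extension-closed subcategories $B\subset C$ of a stable $\infty$-category $E$.

\begin{cnstr}
Let $F_m(C,B)\subset\Fun(\Delta^m,E)$ be the full subcategory of sequences $Y_0\to\cdots\to Y_m$ in $C$ such that the cofiber $Y_l/Y_k$ lies in $B$ whenever $k\leq l$. These subcategories are extension-closed, and they form a simplicial object with $F_0(C,B)=C$. Define the connective spectrum
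\[
K(C,B)=\colim_{[m]\in\Delta^{\op}}K(F_m(C,B)).
\]

Let $w_BS_nC\subset S_nC$ consist of all the objects and of those morphisms whose cofiber lies in $S_nB$. It contains the equivalences, and it is closed under composition because of the cofiber sequence
\begin{equation}\label{eq:oct}
\cofib(f)\to\cofib(gf)\to\cofib(g).
\end{equation}
\end{cnstr}

\begin{lem}\label{lem:model}
There is an equivalence, natural in the pair $(C,B)$,
\[
\Omega^{\infty}\Sigma K(C,B)\simeq\colim_{[n]\in\Delta^{\op}}|w_BS_nC|.
\]
\end{lem}

\begin{proof}
The bisimplicial spaces $\iota S_nF_m(C,B)$ and $\Map(\Delta^m,w_BS_nC)$ coincide. Both consist of the sequences $Y_0\to\cdots\to Y_m$ in $S_nE$ with every $Y_k(i,j)$ in $C$ and every $Y_l(i,j)/Y_k(i,j)$ in $B$. Realizing first in $n$ gives the left side, and realizing first in $m$ gives the right side.
\end{proof}

\begin{prp}\label{prp:cofiber}
There is a cofiber sequence $K(B)\to K(C)\to K(C,B)$, natural in the pair $(C,B)$.
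\end{prp}

\begin{proof}
Let $G_m\subset F_m(B,B)$ be the full subcategory of sequences with $Y_0\simeq0$, and regard objects of $C$ as constant sequences. Each $Y\in F_m(C,B)$ lies in a functorial cofiber sequence $Y_0\to Y\to Y/Y_0$, with $Y_0\in C$ and $Y/Y_0\in G_m$. By Th.~\ref{thm:add}, the inclusions therefore induce an equivalence
\[
K(C)\oplus K(G_m)\simeq K(F_m(C,B)),
\]
with inverse induced by $Y\mapsto(Y_0,Y/Y_0)$. The same holds with $B$ in place of $C$, and with the same $G_m$. So the left square below is a pushout for each $m$:
\[
\begin{tikzcd}
K(B)\ar[r]\ar[d]&K(F_m(B,B))\ar[d]&K(B)\ar[r]\ar[d]&K(B,B)\ar[d]\\
K(C)\ar[r]&K(F_m(C,B))&K(C)\ar[r]&K(C,B).
\end{tikzcd}
\]
That square is natural in $[m]$, so its colimit, the right square, is also a pushout. Finally, $0$ is an initial object of each $w_BS_nB$, so $K(B,B)\simeq0$ by Lm.~\ref{lem:model}.
\end{proof}

\section{Theorem of the heart}

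Let $E$ be a stable $\infty$-category with a t-structure. Here is the statement to be proved.

\begin{thm}[Heart]\label{thm:heart}
If the t-structure is bounded, then the maps
\[
K(E^{\heartsuit})\to K(E_{\geq0})\qquad\text{and}\qquad K(E_{\geq0})\to K(E)
\]
induced by the inclusions are equivalences.
\end{thm}

The proof has two steps, neither of which assumes boundedness.

\begin{lem}\label{lem:shift}
The maps $K(E_{\leq0})\to K(E^{+})$ and $K(E_{\geq0})\to K(E^{-})$ are equivalences.
\end{lem}

\begin{proof}
The terms of the cofiber sequence of functors $\id\to0\to\Sigma$ all carry $E_{\leq r}$ into $E_{\leq r+1}$. By Th.~\ref{thm:add}, the inclusion $E_{\leq r}\subset E_{\leq r+1}$ induces $-K(\Sigma)$. This is an equivalence, since $\Sigma\colon E_{\leq r}\to E_{\leq r+1}$ is an equivalence of Waldhausen $\infty$-categories. An object of $S_nE^{+}$ has finitely many entries, so $\iota S_nE^{+}=\colim_r\iota S_nE_{\leq r}$, and hence $K(E^{+})\simeq\colim_rK(E_{\leq r})$. This proves the first claim. The second is proved in the same way, using $\Sigma^{-1}\to0\to\id$ and the inclusions $E_{\geq-r}\subset E_{\geq-r-1}$.
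\end{proof}

\begin{prp}\label{prp:truncate}
The map $K(E_{\geq0},E^{\heartsuit})\to K(E,E_{\leq0})$ is an equivalence.
\end{prp}

\begin{proof}
By Lm.~\ref{lem:model}, it is enough to show for each $n$ that the inclusion
\[
u\colon W'=w_{E^{\heartsuit}}S_nE_{\geq0}\longrightarrow w_{E_{\leq0}}S_nE=W
\]
induces an equivalence of classifying spaces. For $n=0$ both sides are contractible, so let $n\geq1$. The closure properties of the two halves of the t-structure give the following.
\begin{enumerate}
\item[(a)] \emph{$W'$ is a full subcategory of $W$.} The cofiber of a morphism of $E_{\geq0}$ lies in $E_{\geq0}$, so it lies in $E_{\leq0}$ if and only if it lies in $E^{\heartsuit}$.
\item[(b)] \emph{If $g$ and $gf$ lie in $W$, then so does $f$.} This follows from \eqref{eq:oct}, since $E_{\leq0}$ is closed under fibers.
\end{enumerate}

Apply $\tau_{\geq0}$ to top rows, using the equivalence $S_nE\simeq\Fun(\Delta^{n-1},E)$. This gives an endofunctor $T$ of $S_nE$ and a natural map $\varepsilon_X\colon TX\to X$, which is an equivalence if $X\in S_nE_{\geq0}$. The entry $(TX)(i,j)$ is the cofiber of $\tau_{\geq0}X(0,i)\to\tau_{\geq0}X(0,j)$, so $TX\in S_nE_{\geq0}$.

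Let $Z=\cofib(\varepsilon_X)$. Then $Z(0,j)\simeq\tau_{\leq-1}X(0,j)$ for every $j$. In the cofiber sequence
\[
Z(0,j)\to Z(i,j)\to\Sigma Z(0,i),
\]
the first term lies in $E_{\leq-1}$ and the last lies in $E_{\leq0}$. Thus $Z(i,j)\in E_{\leq0}$ for all $i\leq j$, which says that \emph{$\varepsilon_X$ lies in $W$}.

Now if $f\colon X\to Y$ lies in $W$, then so does $\varepsilon_Y\circ Tf\simeq f\circ\varepsilon_X$. Hence $Tf$ lies in $W$ by (b), and in $W'$ by (a). So $T$ restricts to a functor $W\to W'$, and $\varepsilon$ restricts to natural transformations $uT\to\id_W$ and $Tu\to\id_{W'}$. Therefore $|T|$ is a homotopy inverse of $|u|$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thm:heart}]
Since $E^{-}=E=E^{+}$, Lm.~\ref{lem:shift} shows that $K(E_{\geq0})\to K(E)$ and $K(E_{\leq0})\to K(E)$ are equivalences. By Pr.~\ref{prp:cofiber}, the second of these gives $K(E,E_{\leq0})\simeq0$. Then $K(E_{\geq0},E^{\heartsuit})\simeq0$ by Pr.~\ref{prp:truncate}, and so $K(E^{\heartsuit})\to K(E_{\geq0})$ is an equivalence, again by Pr.~\ref{prp:cofiber}.
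\end{proof}

\begin{rmk}
In general $T$ is not exact and does not commute with the face map $d_0$. Neither property is needed. The inclusion $u$ is simplicial, and $T$ serves only to show that $|u|$ is an equivalence in each degree separately.
\end{rmk}

\begin{wrn}\label{wrn:enough}
The argument in \S6 of the arXiv version of \cite{Heart} handles the heart differently. For the stable $\infty$-category $D=E^{\op}$, it takes $C=D_{\leq0}$ and the subcategory $wC$ of morphisms inverted by $\tau_{\leq-1}$. It then applies a fibration theorem which requires that $wC\cap C_{\dag}\subset wC$ be a weak homotopy equivalence, where $C_{\dag}$ consists of the morphisms that are monic on $\pi_0$.

This requirement can fail. Let $\Lambda$ be the exterior algebra over a field $k$ on a class $e$ of degree $1$. Let $D$ be the $\infty$-category of $\Lambda$-modules with finite-dimensional total homotopy, with its standard bounded t-structure. A morphism of $wC\cap C_{\dag}$ is bijective on $\pi_{-1}$ and injective on $\pi_0$. So the rank of $e\colon\pi_{-1}X\to\pi_0X$ is constant on the components of $wC\cap C_{\dag}$. This rank is $1$ for $\Sigma^{-1}\Lambda$ and $0$ for $\Sigma^{-1}k$, although the truncation map $\Sigma^{-1}\Lambda\to\Sigma^{-1}k$ lies in $wC$.

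The proof above never enlarges a class of cofibrations to a class of weak equivalences. It enlarges the pair of categories instead.
\end{wrn}

\section{Application: Unbounded t-structures}

Without boundedness, the same two steps give the following.

\begin{prp}\label{prp:pushout}
For any t-structure on a stable $\infty$-category $E$, both squares
\[
\begin{tikzcd}
K(E^{\heartsuit})\ar[r]\ar[d]&K(E_{\geq0})\ar[d]&K(E^{\heartsuit})\ar[r]\ar[d]&K(E^{-})\ar[d]\\
K(E_{\leq0})\ar[r]&K(E)&K(E^{+})\ar[r]&K(E)
\end{tikzcd}
\]
are pushouts of spectra.
\end{prp}

\begin{proof}
By Pr.~\ref{prp:cofiber} and Pr.~\ref{prp:truncate}, the left square induces an equivalence between the cofibers of its rows. By Lm.~\ref{lem:shift}, the inclusions induce an equivalence from the left square to the right one.
\end{proof}

\end{document}
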